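\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Fdim}{Fdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\QRep}{QRep}

\title[Shift equivalence by deleting vertices]{Smith's shift equivalence theorem\\ by deleting vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~P.~Smith proved that the path algebras of the quivers with incidence matrices $LR$ and $RL$ have equivalent categories of graded modules modulo torsion. Using Verevkin's Veronese theorem, he deduced the same for shift equivalent matrices. We obtain both results from one elementary lemma: modulo torsion, a representation of a quiver is determined by its restriction to any set of vertices that meets every infinite path. The proof uses no tensor products, homological algebra, Veronese theorem or Leavitt path algebras.
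\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. All matrices are finite and have entries in $\NN=\{0,1,2,\dots\}$. Zero rows and columns are allowed. For a square matrix $A$, let $Q^A$ be the quiver with $A_{wv}$ arrows from $v$ to $w$. For a finite quiver $Q$, grade the path algebra $kQ$ by path length, and put
\[
\QGr kQ=\Gr kQ/\Fdim kQ .
\]
Here $\Gr kQ$ is the category of $\ZZ$-graded left modules, and $\Fdim kQ$ consists of those that are sums of finite-dimensional submodules.

\emph{Strong shift equivalence} is the equivalence relation on square matrices generated by $LR\sim RL$. Matrices $A$ and $B$ are \emph{shift equivalent} if
\[
A^\ell=LR,\qquad B^\ell=RL,\qquad AL=LB,\qquad RA=RB
\]
for some matrices $L,R$ and some $\ell\ge1$.

\begin{theorem}[Smith]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] If $LR$ and $RL$ are defined, then $\QGr kQ^{LR}\equiv\QGr kQ^{RL}$.
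\item[(b)] If $A$ is square and $\ell\ge1$, then $\QGr kQ^{A}\equiv\QGr kQ^{A^\ell}$.
\item[(c)] If $A$ and $B$ are strong shift equivalent, or just shift equivalent, then $\QGr kQ^A\equiv\QGr kQ^B$.
\end{enumerate}
\end{theorem}

Part (a) is the main theorem of \cite{Sm}, Theorem~1.1 there, and (c) is its Theorem~1.2 and Corollary~1.3. Part (b) is the outside result \cite[Thm.~1.8]{Sm2} on which that corollary depends.

\subsection*{Previous proofs}
There are two known routes.

The more direct one is Smith's \cite{Sm}. He turns $L$ and $R$ into bimodules, writes the path algebras as tensor algebras, and defines functors $F=R\otimes-$ and $F'=L\otimes-$. With $Q=Q^{LR}$, he identifies $F'FM$ with $(kQ)_{\ge1}\otimes_{kQ}M$, and then finds the kernel and cokernel of $F'FM\to M$ from a Tor sequence. This proves (a). Part (b) is a separate matter, deduced from Verevkin's theorem on Veronese subrings \cite[Thm.~4.4]{V}.

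The other route starts from Smith's structure theorem \cite[Thms.~1.1 and~1.3]{Sm2}. It describes $\QGr kQ$ as modules over an ultramatricial algebra, or as graded modules over a Leavitt path algebra, and it gives a second proof of (b). For quivers without sinks, Hazrat \cite{H} used it to show that the ordered dimension group is a complete invariant of $\QGr kQ$, which implies (c). For such quivers, (a) also follows from the structure theorem and the graded Morita equivalences of Leavitt path algebras in \cite{N,ART}. Recently Bilich and Dor-On \cite{BD} showed that, for quivers without sinks or sources, graded Morita equivalence is exactly strong shift equivalence.

\subsection*{What is new}
The contribution is the proof. Lemma~\ref{key} below says that certain vertices can be deleted from an arbitrary quiver without changing its category of representations modulo torsion. Parts (a) and (b) are both instances of it. This simplifies the argument in three ways.

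\begin{itemize}
\item One short lemma replaces both Smith's computation and Verevkin's theorem. The structure theorem is not needed either.
\item We compare each of the two categories in (a) with a third one. The comparison map is then the \emph{identity} at the vertices we keep, so there is no kernel or cokernel to compute. Smith's map $F'FM\to M$ need not be bijective in any degree.
\item We express torsion as ``no vector survives along an infinite path''. In this form it is visibly unaffected by the deletion, and this one observation settles every torsion question in the lemma.
\end{itemize}

The ingredients have precedents. Telescoping one Bratteli diagram to its even and to its odd levels is classical; see \cite{DHS}. The first-return quiver below is the graph contraction of Crisp and Gow \cite{CG}. Nasr-Isfahani \cite{N} applied that contraction, for Leavitt path algebras, to the bipartite quiver of $L$ and $R$. Discarding a kernel and cokernel because of their support appears in \cite[\S4]{Sm2} for one sink or source, and in Holdaway and Sisodia \cite[\S3]{HS} for one subdivided arrow. To my knowledge, Lemma~\ref{key} and the resulting direct proof of Theorem~\ref{main} have not appeared before.

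We quote only two formal properties of quotients by Serre subcategories \cite[Ch.~III, \S1]{G}, both of which Smith also uses.
\begin{enumerate}
\item[(Q1)] Exact functors that preserve the given Serre subcategories descend to the quotients, as do natural transformations between them.
\item[(Q2)] A morphism whose kernel and cokernel lie in the Serre subcategory becomes invertible in the quotient.
\end{enumerate}

\section{Deleting vertices}

Let $\Gamma$ be a quiver, possibly infinite. We write $s(p)$ for the starting vertex of a path $p$, and $ap$ for ``$p$, then $a$''. A representation $M\in\Rep\Gamma$ consists of a vector space $M_v$ for each vertex $v$ and a linear map $M_v\to M_w$, $m\mapsto am$, for each arrow $a\colon v\to w$.

A \emph{ray} in $M$ is an infinite path $v_0\xrightarrow{a_1}v_1\xrightarrow{a_2}\cdots$ together with nonzero vectors $m_i\in M_{v_i}$ such that $m_i=a_im_{i-1}$ for all $i\ge 1$. Call $M$ \emph{torsion} if it has no ray.

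The torsion representations form a Serre subcategory. Indeed, let $M'\subseteq M$. A ray in $M'$ is a ray in $M$, and a ray in $M/M'$ lifts to $M$ by lifting $m_0$. Conversely, a ray in $M$ either has a tail in $M'$ or maps to a ray in $M/M'$. Write $\QRep\Gamma$ for the quotient of $\Rep\Gamma$ by this subcategory.

Let $S$ be a set of vertices. The \emph{first-return quiver} $\Gamma_S$ has vertex set $S$. Its arrows are the paths of positive length in $\Gamma$ that start and end in $S$ and have no intermediate vertex in $S$. A representation $M$ of $\Gamma$ restricts to a representation $M|_S$ of $\Gamma_S$, and restriction is exact.

\begin{lemma}\label{key}
If every infinite path in $\Gamma$ meets $S$, then restriction induces an equivalence $\QRep\Gamma\equiv\QRep\Gamma_S$.
\end{lemma}

\begin{proof}
Every infinite path meets $S$ infinitely often, because each of its tails meets $S$. So deleting the terms outside $S$ turns a ray in $M$ into a ray in $M|_S$. Conversely, a ray in $M|_S$ becomes a ray in $M$ when we insert the intermediate vectors, which are nonzero because later ones are. Thus
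\begin{equation}\tag{$*$}\label{star}
M\text{ is torsion}\iff M|_S\text{ is torsion}.
\end{equation}

Next we extend any $N\in\Rep\Gamma_S$ freely to $\Gamma$. Let $P_v$ be the set of paths that start in $S$, do not visit $S$ again, and end at $v$. Put
\[
(EN)_v=\bigoplus_{p\in P_v}N_{s(p)},
\]
and write $[p,x]$ for the vector $x$ in the summand indexed by $p$. If $v\in S$, then $P_v$ consists of the trivial path, so $(EN)_v=N_v$. An arrow $a\colon v\to w$ acts by
\[
a[p,x]=
\begin{cases}
[ap,x] & \text{if $w\notin S$ \quad (then $ap\in P_w$),}\\
(ap)x\in N_w & \text{if $w\in S$ \quad (then $ap$ is an arrow of $\Gamma_S$).}
\end{cases}
\]
In words, we record the path until it returns to $S$, and then apply it. Hence $(EN)|_S=N$. Letting morphisms act on each summand makes $E$ an exact functor.

For $M\in\Rep\Gamma$, define
\[
\varepsilon_M\colon E(M|_S)\to M,\qquad [p,x]\mapsto px .
\]
It sends $a[p,x]$ to $apx$ in both cases above, so it is a morphism. It is natural in $M$, and it is the identity at every vertex of $S$.

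By \eqref{star} and $(EN)|_S=N$, both restriction and $E$ preserve torsion, so they descend to the quotients by (Q1). The kernel and cokernel of $\varepsilon_M$ vanish on $S$, so they are torsion by \eqref{star}, and $\varepsilon_M$ becomes invertible by (Q2). The two induced functors are therefore quasi-inverse.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $V_n$, $n\in\ZZ$, be finite sets, and let $C_n$ be a $V_{n+1}\times V_n$ matrix. We write
\[
\cdots\longrightarrow V_0\xrightarrow{\ C_0\ }V_1\xrightarrow{\ C_1\ }V_2\longrightarrow\cdots
\]
for the quiver whose vertex set is the disjoint union of the \emph{levels} $V_n$, with $(C_n)_{wv}$ arrows from $v\in V_n$ to $w\in V_{n+1}$. If $S$ consists of every $\ell$-th level, then $S$ meets every infinite path. The first-return quiver is obtained by multiplying the matrices between consecutive levels of $S$, because $C_{n+\ell-1}\cdots C_n$ counts the paths from $V_n$ to $V_{n+\ell}$.

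Let $D(A)$ be the quiver with $C_n=A$ for all $n$, and let $Q=Q^A$. A graded $kQ$-module $M$ is the same thing as a representation of $D(A)$: place $e_vM_n$ at vertex $v$ of level $n$, where $e_v$ is the trivial path at $v$.

Under this identification, $M\in\Fdim kQ$ if and only if $M$ has no ray. Indeed, the vectors of a ray lie in $kQm_0$ and have distinct degrees, so $\dim kQm_0=\infty$ and $M\notin\Fdim kQ$. Conversely, if $M\notin\Fdim kQ$, then $\dim kQm=\infty$ for some $m$ in some $e_vM_n$. Since
\[
kQm=km+\sum_{a\,:\,s(a)=v}kQ\,am
\]
and there are finitely many arrows $a$, some $am$ again generates an infinite-dimensional submodule. Repeating this step, as in K\"onig's lemma, gives a ray. Therefore
\[
\QGr kQ^A\equiv\QRep D(A).
\]

(a) Let $L$ be an $I\times J$ matrix and $R$ a $J\times I$ matrix. Let $\Gamma$ be the quiver
\[
\cdots\xrightarrow{\ L\ }I\xrightarrow{\ R\ }J\xrightarrow{\ L\ }I\xrightarrow{\ R\ }J\xrightarrow{\ L\ }\cdots
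\]
with $I$ on the even levels. Keeping the even levels gives $D(LR)$, and keeping the odd levels gives $D(RL)$. By Lemma~\ref{key},
\[
\QRep D(LR)\equiv\QRep\Gamma\equiv\QRep D(RL).
\]

(b) Keeping every $\ell$-th level of $D(A)$ gives $D(A^\ell)$. Apply Lemma~\ref{key}.

(c) For strong shift equivalence, apply (a) repeatedly. For shift equivalence, pass from $A$ to $A^\ell=LR$ by (b), then to $RL=B^\ell$ by (a), and then to $B$ by (b). \qed

\section{Two complements}

Neither of these is needed for Theorem~\ref{main}.

\subsection*{The explicit equivalence}
Smith's precise form of (a), \cite[Thm.~3.1]{Sm}, says that his functors $F$ and $F'$ induce quasi-inverse equivalences. Our proof gives this too. In $\Gamma$, let levels $2n$ and $2n+1$ carry degree $n$. The equivalence in (a) extends a $kQ^{LR}$-module $N$ from the even levels and restricts it to the odd levels. In degree $n$ the result is
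\[
\bigoplus_{r}e_{s(r)}N_n,\qquad\text{with action}\qquad (r'l)[r,x]=[r',(lr)x],
\]
where $r,r'$ denote arrows counted by $R$ and $l$ an arrow counted by $L$. Writing $r\otimes x$ for $[r,x]$, this is Smith's $FN=R\otimes N$. In the same way, extending from the odd levels and restricting to the even ones gives his $F'$, with $(F'N)_n=L\otimes N_{n-1}$. By the proof of Lemma~\ref{key}, these induce quasi-inverse equivalences. The formulas also show that they commute with the degree shift.

\subsection*{The hypothesis of Lemma~\ref{key} is necessary}
Suppose that an infinite path $v_0\xrightarrow{a_1}v_1\xrightarrow{a_2}\cdots$ avoids $S$. Let $M$ have basis $m_0,m_1,\dots$ with $m_i\in M_{v_i}$. Let $a_i$ send $m_{i-1}$ to $m_i$, and let every other arrow leaving $v_{i-1}$ kill $m_{i-1}$. Then $M$ has a ray, so it is nonzero in $\QRep\Gamma$, while $M|_S=0$. Thus restriction induces an equivalence if and only if $S$ meets every infinite path.

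\end{document}
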